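\documentclass[10pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\bg}{\boldsymbol\gamma}
\newcommand{\bO}{\boldsymbol\Omega}
\begin{document}
\title{Nonholonomic momentum near equilibrium: convexity, invariant tori and a continuous Noether theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The momentum equation of a nonholonomic system with symmetry is studied near a stable equilibrium, with no integrability assumption. Its behavior for all time is governed by the convex hull of finitely many weights. For generic systems with two shape variables and one momentum, a continuous constant of motion independent of the energy exists if and only if the two weights have opposite signs. As an application, a rattleback with almost any inertia tensor is shown to reverse its spin forever at low energy.
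\end{abstract}

\noindent\textbf{AMS Classification:} 37J60, 70F25, 70E18, 70K43, 70H33

\noindent\textbf{Keywords:} nonholonomic mechanics, momentum equation, reversible KAM theory, rattleback.

\tableofcontents

\section{Introduction}

Under nonholonomic constraints, a symmetry gives an evolution equation for the momentum in place of a conservation law \cite{BS,BKMM}. Jotz and Ratiu \cite{JR} single out the problem of deciding when this equation still yields a constant of motion. They obtain a reduction of Marsden--Weinstein type when a certain distribution is integrable. The constants of motion that are linear in the velocities have since been studied in depth \cite{FGS,GM,BaSa}. Their existence is exceptional, however, and these methods leave open what the momentum of a typical system does in the long run.

The standard example is the rattleback, a convex body that rolls on a plane and spontaneously reverses its spin \cite{Walker}. Markeev \cite{Markeev} and Pascal \cite{Pascal} averaged its small oscillations and found an integrable system in which reversals repeat periodically; see also \cite{MT,YTM}. Averaging is valid only for a bounded number of reversals, and the extra integral of the averaged system is not conserved by the true equations \cite{KN}. The true equations have been proved analytically nonintegrable under conditions on the parameters \cite{DT}, and simulations show both endless reversals \cite{KL} and strange attractors \cite{BM}. The closest rigorous result for infinite time that we know is that of Arioli and Koch \cite{AK}, who construct individual reversing orbits of an ellipsoid with computer assistance.

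The present paper studies the general problem near a stable equilibrium. In \S\ref{background} we attach to each of the $n$ normal modes a \emph{weight} $\ell_j\in\R^k$, where $k$ is the number of momenta. We prove in \S\ref{convex} a convexity criterion (Theorem \ref{thmconvex}). If the origin is outside the convex hull of the weights, and the group is abelian or $k=1$, then every motion converts nearly all of its energy into momentum. If the origin is inside, then for any group and almost all parameters a set of positive measure of motions is quasi-periodic and never does so.

We treat the case $k=1$ in \S\ref{one}. If the weights have one sign, every nonsteady motion goes from one steady motion to the opposite one. Otherwise, generically, invariant tori fill all but a vanishing fraction of each low energy level (Theorem \ref{thmone}). For $n=2$, as for a body rolling on a plane, this leads to a Noether theorem: there is an exact continuous constant of motion, which measures the \emph{amplitude} of the momentum (Theorem \ref{thmnoether}). It exists although linear constants of motion do not, nor in general analytic ones. In \S\ref{examples} we verify the hypotheses for any analytic rattleback shape and almost every inertia tensor (Theorem \ref{thmrattle}). Outside two surfaces in each four-dimensional energy level, \emph{every} motion with appreciable spin then reverses infinitely often and keeps regaining its amplitude.

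All results concern small energies. The main tool is reversible KAM theory \cite{Moser,Poschel,BHS}, whose relevance to nonholonomic systems was pointed out, for instance, in \cite{MV}. We treat the slow frequencies in the spirit of \cite{Arnold} and use a nondegeneracy condition of R\"ussmann's type \cite{Russmann}.

\medskip\noindent\textbf{Conventions.} All data are real analytic, and measure means Lebesgue measure. The letter $c$ stands for positive constants that may change from line to line. For $m\in\mathbb Z^d$ we put $|m|=\sum|m_i|$. A vector $\nu\in\R^d$ is \emph{$N$-nonresonant} if $m\cdot\nu\ne0$ for $0<|m|\le N+1$. It lies in $DC(\gamma,\tau)$, and is called \emph{Diophantine}, if $|m\cdot\nu|\ge\gamma|m|^{-\tau}$ for all $m\neq0$. A vector field $X$ is \emph{reversible} under an involution $R$ if $R_*X=-X$.

\section{Background and normal forms}\label{background}

\subsection{The momentum equation}

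Let $Q$ carry a Riemannian metric $\kappa$, a potential $V$ and a constraint distribution $\mathcal D$, all invariant under a free and proper action of a Lie group $G$. Let $\mathcal V_Q$ be the vertical bundle. We make the dimension assumption $\mathcal D+\mathcal V_Q=TQ$. Put $n=\dim Q/G\geq1$ and let $k\ge1$ be the rank of $\mathcal S=\mathcal D\cap\mathcal V_Q$. The reduced phase space $\mathcal D/G$ has dimension $2n+k$. We assume that $V$ has a nondegenerate minimum on $Q/G$, with value $0$, and we work near the corresponding rest state $O\in\mathcal D/G$.

Choose invariant orthonormal frames $e_1,\dots,e_n$ of $\mathcal D\cap\mathcal S^\perp$ and $f_1,\dots,f_k$ of $\mathcal S$. By the Morse lemma we may arrange, in coordinates $x$ on $Q/G$, that $V=\frac12\sum\omega_j^2x_j^2$ with $\omega_j>0$ and that $e_j$ projects to $\partial_{x_j}$ at $x=0$. Write the velocity as $w=\sum v_je_j+\sum p_af_a$. The Lagrange--d'Alembert equations are
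\begin{equation}\label{eq}
\dot x_j=dx_j(w),\qquad \dot v_j=-dV(e_j)+\kappa(w,[w,e_j]),\qquad \dot p_a=\kappa(w,[w,f_a]),
\end{equation}
where $v$ and $p$ are held constant in the brackets. The last of these is the momentum equation. Put
\[
z_j=\omega_jx_j-iv_j=\sqrt{2E_j}\,e^{i\theta_j}.
\]
The vector field $X$ given by \eqref{eq} preserves the energy $H=\sum E_j+\frac12|p|^2$. It is reversible under $R(z,p)=(\bar z,-p)$, and its linear part is $X_1=\sum\omega_j\partial_{\theta_j}$.

\begin{definition}
The \emph{weights} $\ell_j\in\R^k$ and the \emph{Suslov term} $B:\R^k\to\R^k$ have the components
\[
(\ell_j)_a=\kappa(e_j,[e_j,f_a])\big|_{x=0},\qquad B(p)_a=\kappa(f,[f,f_a])\big|_{x=0},\quad\text{where } f=\textstyle\sum p_bf_b .
\]
\end{definition}

If the $\omega_j$ are distinct, the weights are well defined covectors on $\mathcal S$. Since $p\cdot B(p)=0$, we have $B=0$ if $k=1$. We also have $B=0$ if $G$ is abelian, because invariant vertical fields then commute.

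\subsection{The normal form}

We write $O_d$ for terms of order at least $d$ in $(z,p)$. The torus $\T^n$ acts by shifting the angles $\theta_j$.

\begin{lemma}\label{nf}
Let $\omega$ be $N$-nonresonant, with $N\ge3$. After an analytic change of variables that is tangent to the identity, commutes with $R$ and preserves $H$, we have $X=X_{\rm nf}+O_{N+1}$. Here $X_{\rm nf}$ is polynomial, $\T^n$-invariant and reversible, preserves $H$, and has the form
\[
\dot E_j=E_j(-\ell_j\cdot p+O_3),\qquad \dot p=\sum_j E_j\ell_j+B(p)+O_4,\qquad
\dot\theta_j=\omega_j+\sum_i\beta_{ji}E_i+\beta_{j0}(p)+O_4,
\]
with quadratic forms $\beta_{j0}$.
\end{lemma}

\begin{proof}
On homogeneous fields of degree $d\le N$, the eigenvalues of $\operatorname{ad}X_1$ are of the form $i\,m\cdot\omega$ with $|m|\le d+1$. Hence the homogeneous part $X_d$ differs from its $\T^n$-average by $[X_1,Y_d]$ for a unique $Y_d$ of zero average. Uniqueness gives $R_*Y_d=Y_d$. Moreover $Y_d$ lies in every $\T^n$-invariant linear space of fields containing $X_d$, so it is tangent to the spheres $H={\rm const}$. Applying the flows of $Y_2,\dots,Y_N$ in turn makes the Taylor polynomial of degree $N$ invariant.

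For an invariant field, $\dot E_j/E_j$, $\dot p$ and $\dot\theta_j$ are polynomials in $(E,p)$. Reversibility makes the first odd in $p$ and the other two even. The quadratic part of $X_{\rm nf}$ is the average of $X_2$, and the average of $v_iv_j$ is $\delta_{ij}E_j$. This gives $\dot p$, and then $\dot H=0$ gives $\dot E_j$.
\end{proof}

On the level $H=\eps^2$ we replace $(z,p)$ by $(\eps z,\eps p)$, so that the phase space becomes the fixed sphere $\Sigma=\{H=1\}$. There $X=X_{\rm nf}+O(\eps^N)$, and the change of variables is $O(\eps)$-close to the identity. Let a prime denote the derivative with respect to $\eps t$. Up to errors $O(\eps^2)$, uniformly on $\Sigma$, every motion satisfies the \emph{slow system}
\begin{equation}\label{slow}
E_j'=-(\ell_j\cdot p)E_j,\qquad p'=\sum E_j\ell_j+B(p).
\end{equation}
If $B=0$, put $s'=p$ and $s(0)=0$. Then \eqref{slow} becomes
\begin{equation}\label{toda}
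s''=-\nabla U(s),\qquad U(s)=\sum E_j(0)e^{-\ell_j\cdot s}.
\end{equation}
This is a generalized Toda lattice \cite{Bog}. For the rattleback the exponential potential appears in \cite{YTM}. An analogy between Toda lattices and the Chaplygin sleigh was noted in \cite{Bloch}.

\begin{definition}
Let $k=1$ and $\ell=(\ell_1,\dots,\ell_n)\ne0$. Write $\beta_{j0}(p)=\beta_{j0}p^2$ and $\mathcal B_{ji}=\beta_{ji}-2\beta_{j0}$. The system \emph{twists} if $\R\omega+\mathcal B(\ell^\perp)=\R^n$.
\end{definition}

\begin{remark}\label{twistrem}
Two $R$-equivariant normalizations with the same linear part differ by a map whose quadratic part is $\T^n$-invariant. That part is therefore $\sum\lambda_jp\,\partial_{\theta_j}$, and it changes $\beta_{ji}$ by $\pm\lambda_j\ell_i$. The cubic part of the map does not affect the average of $X_3$. So $\mathcal B|_{\ell^\perp}$ does not depend on any choice.

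Twisting is generic. Adding to $V$ a quartic term with average $\frac12\sum S_{ij}E_iE_j$ adds $\omega_jS_{ji}$ to $\beta_{ji}$, and any symmetric $S$ can occur. If $S$ is invertible and $\ell\cdot S^{-1}(1,\dots,1)^T\neq0$, then large multiples of $S$ give twist. Thus twist fails only on a proper algebraic set of quartic terms.
\end{remark}

\subsection{Invariant tori of reversible systems}

The next result is a form of the classical reversible KAM theorem \cite{Moser,Poschel,BHS}. We include the proof because we need a threshold that is polynomial in $\gamma$, with no condition on $\nu$.

\begin{proposition}\label{kam}
Given $d,\tau,r\ge1$ there is $A=A(d,\tau,r)\ge1$ with the following property. Let $e\ge1$, $0<\sigma<1$ and $L>0$, and let $\gamma>0$ be small in terms of all these numbers. Let $\Pi\subset\R^e$ be compact and let
\[
X=(\nu(y)+f(\vartheta,y))\partial_\vartheta+g(\vartheta,y)\partial_y,\qquad\vartheta\in\T^d,
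\]
be real analytic on the complex domain $|{\rm Im}\,\vartheta|<\sigma$, ${\rm dist}(y,\Pi)<\sigma$. Assume that $f$ is even and $g$ is odd in $\vartheta$, and that $|\nu|\le L$ and $|f|,|g|\le\gamma^A$ on this domain.

Then there are a smooth diffeomorphism $\Phi$ of $\T^d\times\R^e$, commuting with $\vartheta\mapsto-\vartheta$, and a smooth map $\tilde\nu$ such that $\|\Phi-{\rm id}\|_{C^r}\le\gamma$, $\|\tilde\nu-\nu\|_{C^r}\le\gamma$ and
\[
\Phi^*X=\tilde\nu(y)\partial_\vartheta\ \text{ along }\T^d\times\{y\}\qquad\text{whenever }y\in\Pi\text{ and }\tilde\nu(y)\in DC(\gamma,\tau).
\]
If $g_i\equiv0$, then $\Phi$ preserves the coordinate $y_i$.
\end{proposition}

\begin{proof}
Put
\[
K_s=8^s/\gamma,\quad \delta_s=\gamma^{A(3/2)^s},\quad\sigma_s=\tfrac\sigma2(1+2^{-s}),\quad r_0=\tfrac\sigma2,\quad r_{s+1}=K_s^{-\tau-3}.
\]
Below, $a$ denotes exponents that depend only on $d$ and $\tau$. Other constants are absorbed into powers of $K_s$. Suppose that after $s$ steps we have a field $X_s$ of the same form and parity, with data $\nu_s,f,g$, on
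\[
D_s=\{|{\rm Im}\,\vartheta|<\sigma_s,\ {\rm dist}(y,\Pi_s)<r_s\},\qquad\Pi_0=\Pi.
\]
Suppose also that $|f|,|g|\le\delta_s$ and that $|D\nu_s|$ is bounded independently of $s$. Let
\[
\Pi_{s+1}=\{y\in\Pi_s: |m\cdot\nu_s(y)|\ge\tfrac\gamma2|m|^{-\tau}\text{ for }0<|m|\le K_s\}.
\]
Within complex distance $4r_{s+1}$ of $\Pi_{s+1}$ these divisors are at least $\frac14K_s^{-\tau-1}$. Let $T$ be the Fourier truncation at order $K_s$, and let $\bar f_s$ be the mean of $f$. The mean of $g$ vanishes by parity, so we can solve
\[
\nu_s\cdot\partial_\vartheta v=Tg,\qquad \nu_s\cdot\partial_\vartheta u=Tf-\bar f_s+D\nu_s\,v
\]
with $u$ and $v$ of zero mean. Then $v$ is even and $u$ is odd, and $v_i=0$ if $g_i=0$. The map $W_s=(u,v)$ satisfies $|W_s|\le K_s^a\delta_s$. For large $A$, the map $\Phi_s={\rm id}+W_s$ sends $D_{s+1}$ well inside $D_s$.

Put $\nu_{s+1}=\nu_s+\bar f_s$ and $\Phi_s^*X_s=\nu_{s+1}\partial_\vartheta+P$. The two components of $(I+DW_s)P$ are
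\begin{gather*}
[\nu_s(y+v)-\nu_s-D\nu_s\,v]+[f\circ\Phi_s-f]+[f-Tf]-\partial_\vartheta u\,\bar f_s,\\
[g\circ\Phi_s-g]+[g-Tg]-\partial_\vartheta v\,\bar f_s .
\end{gather*}
By Cauchy's estimates, $|P|\le K_s^a\delta_s\big(\delta_s+e^{-\sigma4^s/(8\gamma)}\big)\le\delta_{s+1}$ on $D_{s+1}$, if $A$ is large and $\gamma$ is small. The bounds $|D\bar f_s|\le\delta_s/r_{s+1}$ are summable, so the induction continues.

Choose smooth cutoffs $\chi_s(y)$ on $\R^e$, equal to $1$ within distance $r_{s+1}$ of $\Pi_{s+1}$ and to $0$ beyond $2r_{s+1}$, with $j$-th derivatives $O(r_{s+1}^{-j})$. The $C^j$ norms of $\chi_sW_s$ and $\chi_s\bar f_s$ are summable for every $j$. For large $A$ their sum is at most $\gamma^2$ when $j\le r+1$. Hence the compositions $({\rm id}+\chi_0W_0)\circ\dots\circ({\rm id}+\chi_sW_s)$ converge in $C^\infty$ to a diffeomorphism $\Phi$. Put $\tilde\nu=\nu+\sum\chi_s\bar f_s$.

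If $y\in\Pi_s$, then $|\tilde\nu(y)-\nu_s(y)|\le2\delta_s$. So $y\in\Pi$ and $\tilde\nu(y)\in DC(\gamma,\tau)$ imply, inductively, that $y$ lies in every $\Pi_s$. The cutoffs have no effect on the real points of $D_{s+1}$, and the conjugacy equation along $\T^d\times\{y\}$ passes to the limit.
\end{proof}

\section{The convexity criterion}\label{convex}

Suppose that $0$ is an interior point of the convex hull of the weights. Then there is $E^*\in(0,\infty)^n$ with $\sum E_j^*\ell_j=0$, and the matrix $\mathcal M=\sum E^*_j\ell_j\ell_j^T$ is positive definite. Rotate the $f_a$ so that $\mathcal M={\rm diag}(\Omega_1^2,\dots,\Omega_k^2)$ with $\Omega_a>0$.

We can change the $\omega_j$ in the formula for $V$ without changing the weights. We can also change the metric on $\mathcal S$ alone, so that the fields $t_af_a$ become orthonormal for given constants $t_a>0$. This multiplies $(\ell_j)_a$ and $\Omega_a$ by $t_a$. The system thus belongs to an analytic family with the same constraints and symmetry, parametrized by $\mu=(\omega,\Omega)\in(0,\infty)^{n+k}$.

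\begin{theorem}[Convexity criterion]\label{thmconvex}
\mbox{}
\begin{enumerate}
\item[{\rm(i)}] Suppose that $0$ is not in the convex hull of the weights, that $B=0$, and that $\omega$ is $3$-nonresonant. Then every motion of small energy $H$ satisfies
\[
\limsup_{T\to\infty}\frac1T\int_0^T\Big(H-\frac12|p|^2\Big)dt\le cH^2 .
\]
\item[{\rm(ii)}] Suppose that $0$ is in the interior of the convex hull, with $B$ arbitrary. Then for almost every $\mu$, every neighborhood of $O$ contains a set of positive measure filled with invariant tori of dimension $n+k$. These tori carry Diophantine linear flows, and $|p|^2\le cH^2$ on them.
\end{enumerate}
\end{theorem}

\begin{proof}
The original variables differ from those of Lemma \ref{nf} by $O(H)$, so it suffices to argue in the latter.

(i) Choose $\xi$ with $\xi\cdot\ell_j\ge1$ for all $j$. By Lemma \ref{nf}, $\frac d{dt}(\xi\cdot p)\ge\sum E_j-cH^2$. Since $p$ is bounded, integration gives the claim.

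(ii) Put $d=\tau=n+k$ and let $N\ge3A(d,\tau,1)+2$. It suffices to treat $\mu$ in a small closed ball on which $\omega$ and $\Omega$ are both $N$-nonresonant. All changes of variables below are analytic in $\mu$. Rescale by $\eps$, without restricting to $\Sigma$.

The $(E,p)$-part of $X_{\rm nf}$ in slow time, together with $\eps'=0$, is a vector field $Z$ that vanishes at $(E,p,\eps)=(E^*,0,0)$. Write
\[
E_j-E_j^*=-E_j^*\,\ell_j\cdot s+\eta_j,\qquad s\in\R^k,\quad \textstyle\sum\eta_j\ell_j=0 .
\]
The linear part of $Z$ is $s'=p$, $p'=-\mathcal Ms$, $\eta'=0$, $\eps'=0$. With $\zeta_a=\Omega_as_a-ip_a$ it becomes $\zeta_a'=i\Omega_a\zeta_a$, and $R$ acts by $(\zeta,\eta,\eps)\mapsto(\bar\zeta,\eta,\eps)$.

Normalize $Z$ to order $N$ with respect to $\T^k$, as in Lemma \ref{nf}. This leaves $\eps$ unchanged. In the truncated field, the derivatives of $|\zeta_a|^2$ and $\eta$ are $\T^k$-invariant, hence even under $R$. By reversibility they are also odd, so they vanish. The truncated field is therefore
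\[
\sum_a(\Omega_a+h_a)\partial_{\phi_a},\qquad \phi_a=\arg\zeta_a,
\]
where the $h_a$ are $\T^k$-invariant and vanish at the origin.

The fast angles satisfy $\dot\theta=\omega+\eps^2b(\zeta,\eta,\eps)$ under $X_{\rm nf}$, with $b$ even under $R$. Split the Taylor polynomial of $b$ of degree $N$ into its $\T^k$-Fourier components $b_m$, and put
\[
u=\sum_{0<|m|\le N}\frac{b_m}{i\,m\cdot(\Omega+h)} .
\]
This function is analytic and odd under $R$. Replacing $\theta$ by $\theta-\eps u$ replaces $b$ by $b_0$, up to terms of order $N+1$ in $(\zeta,\eta,\eps)$.

Now set $\zeta_a=\eps y_ae^{i\phi_a}$ with $1\le y_a\le2$, and $\eta=\eps\hat y$ with $|\hat y|\le1$. Let $\vartheta=(\theta,\phi)$ and $y=(y_1,\dots,y_k,\hat y)$. On a complex domain independent of $\eps$,
\[
X=\nu(y,\mu)\partial_\vartheta+O(\eps^{N-1}),\qquad\nu=(\omega,\eps\Omega)+O(\eps^2),
\]
and the remainder has the parities required in Proposition \ref{kam}. Apply that proposition with $\gamma=\eps^3$, counting $\mu$ among the action variables, with $\dot\mu=0$.

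For fixed $y$, the map $\mu\mapsto(\tilde\nu_\theta,\tilde\nu_\phi/\eps)$ is $C^1$-close to the identity. So the set of $\mu$ with $\tilde\nu(y,\mu)\notin DC(\gamma,\tau)$ has measure at most
\[
c\sum_{m\neq0}\gamma\eps^{-1}|m|^{-\tau-1}=O(\eps^2).
\]
By Fubini's theorem, for all $\mu$ outside a set of measure $O(\eps^2)$, a positive measure of values $y$ give invariant tori. Take $\eps=2^{-i}$ and apply the Borel--Cantelli lemma. On the tori the rescaled momentum is $O(\eps)$, so the unscaled momentum is $O(H)$.
\end{proof}

\section{Systems with one momentum}\label{one}

From now on, except in \S\ref{particle}, we assume that $k=1$, that all $\ell_j\ne0$, and that $\omega$ is at least $3$-nonresonant. We use the variables of Lemma \ref{nf}, rescaled to $\Sigma$.

\subsection{Steady motions}

\begin{lemma}\label{caps}
There is $\rho>0$ such that, for small $\eps$, each cap $U_\pm=\{|z|\le\rho,\ \pm p>0\}\subset\Sigma$ contains exactly one equilibrium $O_\pm$. It is hyperbolic, and its stable manifold has dimension $2\,\#\{j:\pm\ell_j>0\}$. An orbit that stays in $U_\pm$ for all large $t$ converges to $O_\pm$.
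\end{lemma}

\begin{proof}
On $U_\pm$ we use $z$ as a coordinate, with $p=\pm\sqrt{2-|z|^2}$. In the $C^1$ norm,
\[
\dot z_j=\big(i\omega_j-\tfrac\eps2\ell_jp\big)z_j+O(\eps^2).
\]
The implicit function theorem gives a zero $z^\pm=O(\eps^2)$. Put $\zeta=z-z^\pm$ and $\Lambda=\pm\sum\ell_j|\zeta_j|^2$. Subtracting the equation at $z^\pm$, we find
\[
\dot\Lambda=-\eps\Big(\sqrt2\sum\ell_j^2|\zeta_j|^2+O(\rho^2+\eps)|\zeta|^2\Big)\le-c\eps|\zeta|^2 .
\]
This proves uniqueness and convergence. The same inequality holds for the linearization at $z^\pm$. Hence the linearization is hyperbolic, and its stable dimension is the positive index of $\Lambda$.
\end{proof}

\subsection{The slow oscillation}

Suppose that the weights take both signs. When all $E_j>0$, the potential in \eqref{toda} is proper and strictly convex. So every nonconstant orbit of \eqref{slow} with $H=1$ and all $E_j>0$ is periodic. It crosses $p=0$ twice in each period, transversally, and one of the two crossings lies in
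\[
\Delta=\Big\{E\in(0,\infty)^n:\ \sum E_j=1,\ \sum E_j\ell_j>0\Big\}.
\]
For $y\in\Delta$, let $T(y)=2\pi/\Omega(y)$ be the period and let $\langle\cdot\rangle$ denote the time average over the orbit. Since $\langle p'\rangle=0$, we have $\langle E\rangle\in\ell^\perp$.

For $n=2$ and $\ell_1>0>\ell_2$, put
\begin{equation}\label{defC}
\alpha_1=\frac{-\ell_2}{\ell_1-\ell_2},\quad\alpha_2=\frac{\ell_1}{\ell_1-\ell_2},\qquad
C=\Big(\frac{E_1}{\alpha_1}\Big)^{\alpha_1}\Big(\frac{E_2}{\alpha_2}\Big)^{\alpha_2},\qquad P=\sqrt{2(H-C)} .
\end{equation}
The function $C$ is constant along \eqref{slow}. For the rattleback it is the integral found in \cite{Markeev,Pascal,MT}. We have $0\le C\le E_1+E_2$, and hence $|p|\le P$. Where $C>0$ we can write $E_j=C\alpha_je^{-\ell_js}$, and then
\begin{equation}\label{osc}
s'=p,\qquad \tfrac12p^2=H-C\,U_0(s),\qquad U_0=\alpha_1e^{-\ell_1s}+\alpha_2e^{-\ell_2s}\ge U_0(0)=1 .
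\end{equation}
So $P$ is the amplitude of the slow oscillation of $p$.

\begin{lemma}\label{indep}
The image of the analytic map $\mathcal F=(1,\Omega,\langle E\rangle):\Delta\to\R^2\times\ell^\perp$ lies in no linear hyperplane.
\end{lemma}

\begin{proof}
Suppose that $c_0+c_1\Omega+\xi\cdot\langle E\rangle=0$ on $\Delta$. We must show that $c_0=c_1=0$ and $\xi\in\R\ell$. By continuity, the relation also holds on the periodic orbits where only $E_i$ and $E_j$ are nonzero, for any pair with $\ell_i>0>\ell_j$. The case $n=2$ then gives $c_0=c_1=0$ and $\xi_i/\ell_i=\xi_j/\ell_j$ for all such pairs, which is the claim.

So let $n=2$. Then $\langle E\rangle$ is a fixed nonzero vector times $1-\frac12\langle p^2\rangle$. After multiplying by $T$, we must show that $1$, $T$ and $W=\oint p\,ds$ are linearly independent. Put $C=e^{-u}$ with $u>0$. By \eqref{osc},
\[
W(u)=2\sqrt2\int_\R\big(1-e^{-u}U_0(s)\big)_+^{1/2}ds,\qquad W(0)=0,\qquad \frac{dW}{du}=T-\frac W2 .
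\]
A linear relation would therefore make the Laplace transform $\widehat W$ a rational function. Two Euler beta integrals give
\[
\widehat W(\sigma)=2\sqrt2\,\frac{\Gamma(\sigma)\Gamma(\frac32)}{\Gamma(\sigma+\frac32)}\int_\R U_0^{-\sigma}ds
=\frac{2\sqrt2\,\Gamma(\frac32)}{\ell_1-\ell_2}\,(\alpha_1^{\alpha_1}\alpha_2^{\alpha_2})^{-\sigma}\,
\frac{\Gamma(\alpha_1\sigma)\Gamma(\alpha_2\sigma)}{\Gamma(\sigma+\frac32)} .
\]
For each integer $j\ge1$, this function has a pole at $-j/\alpha_1$ unless $j/\alpha_1\in\frac12+\mathbb Z$. That exception cannot hold for both $j$ and $2j$. So $\widehat W$ has infinitely many poles and is not rational.
\end{proof}

Consider the generic dimension of the span of the derivatives of $\mathcal F$ of order at most $j$. It equals $1$ for $j=0$. If it is the same for $j$ and $j+1$, the span is locally constant, and by Lemma \ref{indep} it is then the whole space. So the derivatives of order at most $n$ span $\R^2\times\ell^\perp\cong\R^{n+1}$ on a set $\Delta_0\subset\Delta$ whose complement is a proper analytic subset.

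\subsection{Quasi-periodic motions}

Put $\tau=n(n+1)$ and fix an integer $N(n)\ge3A(n+1,\tau,n+1)+1$. Let $\Psi_0(\theta,\phi,y)\in\Sigma$ be the point with fast angles $\theta$ that lies over the slow orbit of $y\in\Delta$ at time $\phi/\Omega(y)$. Then $\Psi_0$ is a diffeomorphism from $\T^{n+1}\times\Delta$ onto an open subset of $\Sigma$ of full measure.

\begin{proposition}\label{tori}
Suppose that the weights take both signs, that the system twists, and that $\omega$ is $N(n)$-nonresonant. Let $\Pi\subset\Delta_0$ be compact, and let $\Delta'\supset\Pi$ be open and relatively compact in $\Delta$. For small $\eps_*$ put $\gamma=\eps_*^3$. For $\eps\in[\eps_*,4\eps_*]$ there are embeddings $\Theta_\eps:\T^{n+1}\times\Delta'\to\Sigma$ and maps $\tilde\nu_\eps:\Pi\to\R^{n+1}$, both continuous in $\eps$, with the following properties.
\begin{enumerate}
\item[{\rm(i)}] $\Theta_\eps=\Psi_0+O(\eps)$ in $C^1$, and $R\,\Theta_\eps(\vartheta,y)=\Theta_\eps(-\vartheta,y)$.
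\item[{\rm(ii)}] If $y\in\Pi$ and $\tilde\nu_\eps(y)\in DC(\gamma,\tau)$, then $\Theta_\eps(\T^{n+1}\times\{y\})$ is invariant, with flow $\dot\vartheta=\tilde\nu_\eps(y)$.
\item[{\rm(iii)}] For $m\neq0$, the set $\mathcal N_m(\eps)=\{y\in\Pi:|m\cdot\tilde\nu_\eps(y)|<2\gamma|m|^{-\tau}\}$ has measure at most $c\,(\eps|m|^{-\tau-1})^{1/n}$. These bounds are summable over $m$, with sum $O(\eps^{1/n})$.
\end{enumerate}
\end{proposition}

\begin{proof}
The $(E,p)$-part of $X_{\rm nf}$ is an $O(\eps^2)$ perturbation of \eqref{slow}, reversible under $p\mapsto-p$. Its orbit through $y\in\Delta'$ returns transversally to $p=0$. It is therefore periodic, with frequency $\Omega(y,\eps)=\Omega(y)+O(\eps^2)$ in slow time. Let $\phi$ be the uniformly rotating angle on this orbit, with $\phi=0$ at $y$. Then $R$ acts by $(\theta,\phi)\mapsto(-\theta,-\phi)$.

Under $X_{\rm nf}$ we have $\dot\theta=\omega+\eps^2b(\phi,y,\eps)$, with $b$ even in $\phi$. Let $u$ be the odd solution of $\Omega(y,\eps)\partial_\phi u=b-\langle b\rangle$, and replace $\theta$ by $\theta-\eps u$. We obtain an analytic chart $\Psi_\eps=\Psi_0+O(\eps)$ in which $X=\nu\,\partial_\vartheta+O(\eps^{N(n)})$ on a fixed complex domain. Since $p^2=2-2\sum E_i$ on $\Sigma$,
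\[
\nu=\Big(\omega+\eps^2\big(2\beta_0+\mathcal B\langle E\rangle\big),\ \eps\Omega(y)\Big)+O(\eps^3),\qquad \beta_0=(\beta_{10},\dots,\beta_{n0}).
\]
Apply Proposition \ref{kam} with $r=n+1$, counting $\eps/\eps_*\in[1,4]$ among the action variables. The map $\Theta_\eps=\Psi_\eps\circ\Phi$ satisfies (i) and (ii).

For $m=(m',m_0)\in\mathbb Z^n\times\mathbb Z$, consider the linear form
\[
\lambda=\big(m'\cdot(\omega+2\eps^2\beta_0),\ \eps m_0,\ \eps^2(\mathcal B^Tm')|_{\ell^\perp}\big)
\]
on $\R^2\times\ell^\perp$. The twist condition gives $|\lambda|\ge c\eps^2|m|$ for small $\eps$. In the $C^{n+1}$ norm with respect to $y$,
\[
m\cdot\tilde\nu_\eps=\lambda\cdot\mathcal F+O(\eps^3|m|)=\lambda\cdot\mathcal F+O(\eps|\lambda|).
\]
So the function $\varphi=m\cdot\tilde\nu_\eps/|\lambda|$ is uniformly bounded in $C^{n+1}$ near $\Pi$. At each point of $\Pi\subset\Delta_0$, one of its derivatives of order at most $n$ has absolute value at least $c$.

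Cover $\Pi$ by a bounded number of small balls, on each of which one directional derivative of $\varphi$ of order $j\le n$ is bounded away from zero. If $1\le j\le n$ and $|\varphi^{(j)}|\ge c$ on an interval, then $|\varphi|<t$ only on a subset of length $O(t^{1/j})$. By Fubini's theorem, $\{y\in\Pi:|\varphi|<t\}$ has measure $O(t^{1/n})$ for small $t$. Taking $t=2\gamma|m|^{-\tau}/|\lambda|\le c\eps|m|^{-\tau-1}$ gives (iii). The sum converges because $(\tau+1)/n>n+1$.
\end{proof}

\begin{theorem}\label{thmone}
Let $k=1$, let all weights be nonzero, and let $\omega$ be $3$-nonresonant.
\begin{enumerate}
\item[{\rm(i)}] Suppose that the weights have the same sign. On every small energy level, each motion other than $O_\pm$ tends to one of these steady motions as $t\to-\infty$ and to the other as $t\to+\infty$. Every continuous constant of motion near $O$ is a function of $H$.
\item[{\rm(ii)}] Suppose that the weights take both signs, that the system twists, and that $\omega$ is $N(n)$-nonresonant. Then every small energy level contains $R$-invariant tori of dimension $n+1$ that carry Diophantine linear flows. The relative measure of their union in the level tends to $1$ as $H\to0$.
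\end{enumerate}
\end{theorem}

\begin{proof}
(i) Changing the sign of $f_1$ if necessary, assume that all $\ell_j>0$. Where $|z|\ge\rho$ we have $p'\ge c\rho^2-O(\eps^2)>0$. So an orbit that is not contained in $U_-$ for all positive times enters $U_+$ and stays there. By Lemma \ref{caps} it converges to $O_+$. An orbit that stays in $U_-$ lies on the stable manifold of $O_-$, which is a point. The statement for $t\to-\infty$ follows by applying $R$. On each level, a continuous constant of motion therefore equals its value at $O_+$.

(ii) Take $\Pi$ so large that $\Psi_0(\T^{n+1}\times\Pi)$ has nearly full measure in $\Sigma$, and apply Proposition \ref{tori}.
\end{proof}

\subsection{A continuous Noether theorem}

For $n=2$ the tori separate the energy level. The next theorem uses this to control every motion, whether or not it lies on a torus. In its statement the variables are not rescaled. They may be the original ones or those of Lemma \ref{nf}, since this changes $C$ in \eqref{defC} only by $o(H)$.

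\begin{theorem}[Conservation of the amplitude of the momentum]\label{thmnoether}
Let $n=2$, $k=1$ and $\ell_1>0>\ell_2$. Suppose that the system twists and that $\omega$ is $N(2)$-nonresonant.
\begin{enumerate}
\item[{\rm(i)}] On a neighborhood of $O$ there is a continuous constant of motion $F$ with $F=C+o(H)$. In particular, $P$ varies by only $o(\sqrt H)$ along any motion, uniformly for all $t\in\R$.
\item[{\rm(ii)}] Let $\delta>0$ and let $H$ be small enough. The motions that converge to $O_+$ or $O_-$ as $t\to+\infty$ form two immersed surfaces in the four-dimensional energy level. Every other motion satisfies
\[
\Big|\limsup_{t\to+\infty}p(t)-P(0)\Big|\le\delta\sqrt H,\qquad\Big|\liminf_{t\to+\infty}p(t)+P(0)\Big|\le\delta\sqrt H .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We work on $\Sigma$ and identify $\Delta$ with $(0,1)$ by $y=C$, so that $C\circ\Psi_0=y$. Fix a small $\delta>0$. Let $\Pi\subset\Delta_0\cap(\delta,1-\delta)$ be compact with measure greater than $1-3\delta$, and let $\Delta'=(\delta/4,1-\delta/4)$. Apply Proposition \ref{tori}.

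On $\{\delta/2\le C\le1-\delta/2\}$, the function $y\circ\Theta_\eps^{-1}$ is defined and equals $C+O(\eps)$. Truncate its values to $[\delta,1-\delta]$. Extend it by $\delta$ where $C<\delta/2$ and by $1-\delta$ where $C>1-\delta/2$. The result is a function $\hat y_\eps$ on $\Sigma$, jointly continuous in $\eps$ and the point, with $|\hat y_\eps-C|\le\delta+O(\eps)$.

If $y\in\Pi$ and $\tilde\nu_\eps(y)\in DC(\gamma,\tau)$, then $\{\hat y_\eps=y\}$ is an invariant torus. By the intermediate value theorem, $\{\hat y_\eps>y\}$ is invariant too. Define
\[
\psi(y,\eps)=\inf_{m\ne0}\min\Big\{1,\ \big(\gamma^{-1}|m|^\tau|m\cdot\tilde\nu_\eps(y)|-1\big)_+\Big\},\qquad
F_*=\int_\Pi\psi(y,\eps)\,\mathbf 1_{\{\hat y_\eps>y\}}\,dy .
\]
The weight $\psi$ vanishes unless $\tilde\nu_\eps(y)\in DC(\gamma,\tau)$, so $F_*$ is constant along every motion.

The infimum over $0<|m|\le K$ is continuous in $(y,\eps)$. It differs from $\psi$ only on $\bigcup_{|m|>K}\mathcal N_m(\eps)$, whose measure tends to $0$ as $K\to\infty$, uniformly in $\eps$. So $F_*$ is a uniform limit of continuous functions on $\Sigma\times[\eps_*,4\eps_*]$. Finally, $\psi=1$ outside a subset of $\Pi$ of measure $O(\eps^{1/2})$. Hence $|F_*-C|\le5\delta$ if $\eps_*$ is small.

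Carry out this construction for $\eps_*=2^{-i}$, with $\delta=\delta_i$ tending to $0$ slowly enough, and call the resulting functions $F_i$. Let $\chi_i$ be a partition of unity subordinate to the intervals $(2^{-i},2^{2-i})$. In unscaled variables put $F=H\sum\chi_i(\sqrt H)F_i$ and $F(O)=0$. Since $H$ is conserved, $F$ has the required properties.

(ii) The first claim follows from Lemma \ref{caps}. Consider a slow orbit through a point of the compact set $\mathcal K=\{H=1,\ E_1+E_2\ge\rho^2/2\}$. On it, $\sup p=P$ and $\inf p=-P$. For $C>0$ this follows from \eqref{osc}. For $C=0$ only one $E_j$ is nonzero, so $p'=\ell_j(1-p^2/2)$ and $p$ runs between $\pm\sqrt2=\pm P$. By compactness there is $T_\delta$ such that, from any point of $\mathcal K$, the slow orbit reaches both $p>P-\delta/2$ and $p<-P+\delta/2$ at times in $[-T_\delta,T_\delta]$.

By Lemma \ref{caps}, a motion that converges to neither $O_+$ nor $O_-$ projects to $\mathcal K$ at arbitrarily large times $t_0$. For $|t-t_0|\le T_\delta/\eps$ it follows the slow orbit within $O(\eps^2)$, by Gronwall's inequality. By (i), $P(t_0)=P(0)+o(1)$. This gives the lower bound on the upper limit and the upper bound on the lower limit. The remaining bounds follow from $|p|\le P$ and (i).
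\end{proof}

\begin{corollary}
Let $n=2$, $k=1$ and $\ell_1\ell_2\ne0$. Suppose that the system twists and that $\omega$ is $N(2)$-nonresonant. Then there is a continuous constant of motion near $O$ that is not a function of the energy if and only if $\ell_1\ell_2<0$.
\end{corollary}

\begin{remark}
This constant of motion is out of reach of smooth methods. An invariant gauge momentum, or integrability of the optimal distribution of \cite{JR}, would give a smooth integral $p+F_2+O_3$, with $F_2$ quadratic. Averaging the identity $X_1F_2+X_2p=0$ would then force $\ell=0$.

If $\omega_1/\omega_2$ and $\ell_1/\ell_2$ are irrational, the Taylor series of any smooth integral is even a series in $H$. Otherwise, after subtracting a polynomial in $H$, its lowest term is not a multiple of a power of $H$. By the same averaging, this term is a polynomial integral of \eqref{slow}. Near a pole of $\Sigma$ it is an analytic function of $(E_1,E_2)$ annihilated by $\sum\ell_jE_j\partial_{E_j}$. It is therefore constant on $\Sigma$, a contradiction.
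\end{remark}

\subsection{Examples}\label{examples}

\subsubsection{A constrained particle}\label{particle}

Let $Q=\R^n\times\R^k\times\R^n$ have coordinates $(x,u,s)$ and the Euclidean metric. Take $V=\sum\omega_j^2x_j^2$ and the constraints $\dot s_j=\dot x_j+x_j\,(a_j\cdot\dot u)$, with $a_j\in\R^k$. Let $G$ be the group of translations in $(u,s)$. Then
\[
e_j=\tfrac1{\sqrt2}(\partial_{x_j}+\partial_{s_j})+O(x),\qquad f_b=\partial_{u_b}+\sum_j x_j(a_j)_b\,\partial_{s_j}+O(x^2).
\]
So $\ell_j=a_j/2$ and $B=0$. Every configuration of weights therefore occurs.

\subsubsection{The rattleback}

A convex body of mass $\mathsf m$ and central inertia tensor $\mathbb I$ rolls without slipping on a horizontal plane. Here $G={\rm SE}(2)$, $n=2$ and $k=1$. In the body frame, let $\bg$ be the upward unit vertical, $\bO$ the angular velocity, and $\mathbf r(\bg)$ the vector from the center of mass to the contact point. The height of the center of mass is $h=-\mathbf r\cdot\bg$. With time scaled so that gravity exerts a unit force, the equations are (see \cite{BM})
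\begin{gather*}
\dot{\mathbf M}=\mathbf M\times\bO+\mathsf m\,\dot{\mathbf r}\times(\bO\times\mathbf r)+\mathbf r\times\bg,\qquad\dot\bg=\bg\times\bO,\\
\mathbf M=\mathbb I\bO+\mathsf m\,\mathbf r\times(\bO\times\mathbf r).
\end{gather*}
The bundle $\mathcal S$ consists of the rotations about the vertical through the contact point. The momentum is the normalized spin
\[
p=\mathbf M\cdot\bg\,\big/\sqrt{\mathbb I\bg\cdot\bg+\mathsf m|\bg\times\mathbf r|^2}.
\]
Let $\bg_0$ be a rest position, at height $h_0>0$, near which the surface is analytic and positively curved. On $T_{\bg_0}S^2$ we have $d\mathbf r=-\mathcal R$, where $\mathcal R$ is symmetric and its eigenvalues $r_1,r_2$ are the principal radii of curvature. The Hessian of $h$ on the sphere is $\mathcal R-h_0$. So $\bg_0$ is a nondegenerate minimum exactly when $r_1,r_2>h_0$.

\begin{theorem}\label{thmrattle}
Fix the shape, the mass and the center of mass, and suppose that $r_1,r_2>h_0$ and $r_1\ne r_2$. For every positive definite $\mathbb I$ outside a closed set of measure zero, the weights have opposite signs, $\omega$ is $N(2)$-nonresonant, and the system twists. Hence Theorems \ref{thmone}{\rm(ii)} and \ref{thmnoether} hold for the rattleback.
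\end{theorem}

\begin{proof}
\emph{The weights.} The equations give $\frac d{dt}(\mathbf M\cdot\bg)=\mathsf m\,(\dot{\mathbf r}\times(\bO\times\mathbf r))\cdot\bg$. At $\bg_0$ we have $\bO\times\mathbf r=h_0\dot\bg$, so this equals $\mathsf mh_0\det(\dot\bg,\mathcal R\dot\bg)$.

Let $K$ be the kinetic metric induced on $T_{\bg_0}S^2$ by the velocities with $p=0$. The normal modes $u_j$ are $K$-orthonormal and satisfy $(\mathcal R-h_0)u_j=\omega_j^2Ku_j$. Let $\chi$ be the oriented Euclidean angle from $u_1$ to $u_2$. Since $Ku_1,Ku_2$ is the basis dual to $u_1,u_2$, we have $\det(u_1,Ku_1)=-\cot\chi$ and $\det(u_2,Ku_2)=\cot\chi$. Therefore
\[
(\ell_1,\ell_2)=\frac{\mathsf m\,h_0\cot\chi}{\sqrt{\mathbb I\bg_0\cdot\bg_0}}\,(-\omega_1^2,\ \omega_2^2).
\]
These are the torque coefficients of \cite{GH,KN}. They have opposite signs unless $K$ commutes with $\mathcal R$.

Up to a rotation by a right angle, $K$ is $\mathsf mh_0^2$ plus the Schur complement of the vertical entry of $\mathbb I$. So $\mathbb I\mapsto K$ is a submersion. As $\mathcal R$ is not scalar, the commutation of $K$ with $\mathcal R$ and each of the finitely many resonances occur only on closed null sets. The equality $\omega_1=\omega_2$ means that $K$ is proportional to $\mathcal R-h_0$, which has codimension two.

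\emph{The twist.} We now let $\mathsf m\ge0$ vary as well. The set of $(\mathbb I,\mathsf m)$ with $\omega_1\neq\omega_2$ is connected, and on it we label the frequencies so that $\omega_1<\omega_2$. When $\cot\chi\ne0$ and $\mathsf m>0$, twist is equivalent to the nonvanishing of
\[
D=\det\big(\omega,\ \mathcal B\,(\omega_2^2,\omega_1^2)^T\big).
\]
By Remark \ref{twistrem}, $D$ is independent of all choices, also when $\ell=0$. To compute it one removes the non-invariant quadratic terms with $Y_2$ and averages the cubic terms. The result is affine in $Y_2$, and the only divisor in $Y_2$ that can vanish is $2\omega_1-\omega_2$. So $(2\omega_1-\omega_2)D$ is analytic on the whole parameter set, up to and including $\mathsf m=0$.

Multiplying $(\mathbb I,\mathsf m)$ by a constant only rescales time, so the zero set of $D$ is a cone. If $D\not\equiv0$, this cone is a null set, and so is each of its slices $\mathsf m={\rm const}>0$. It therefore suffices to find one point where $D\neq0$.

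Take $\mathsf m=0$, which gives the Euler--Poisson equations with potential $h$. Take $\mathbb I={\rm diag}(I_1,I_2,I_3)$ in the frame formed by the principal directions of curvature and $\bg_0$. With $k_j=r_j-h_0$, the frequencies are given by $\omega_1^2=k_1/I_2$ and $\omega_2^2=k_2/I_1$. Let $\mathbb I$ approach a tensor of this form with $\omega_1=\omega_2$ and $J:=I_1+I_2-I_3\ne0$.

The coefficients $\beta_{ji}$ with $i\ge1$ stay bounded. Indeed, the hyperplane $p=0$ is now invariant, $Y_2$ is tangent to it, and these coefficients depend only on the restriction to it. There the divisors $m\cdot\omega$ in $Y_2$ have $|m|\in\{1,3\}$, so they stay away from zero.

The coefficients $\beta_{j0}$ are read off from the frequencies $\lambda_j=\omega_j+\beta_{j0}p^2+O(p^3)$ of the linearization at the steady rotation $\bO=s\bg_0$, where $p^2=I_3s^2$. This linearization is
\begin{align*}
I_2\ddot\gamma_1-Js\,\dot\gamma_2+\big(k_1+(I_3-I_1)s^2\big)\gamma_1&=0,\\
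I_1\ddot\gamma_2+Js\,\dot\gamma_1+\big(k_2+(I_3-I_2)s^2\big)\gamma_2&=0 .
\end{align*}
With $\varrho=J^2/(I_1I_2I_3)$ and bounded coefficients $c_1,c_2$, its characteristic equation is
\[
(\omega_1^2+c_1p^2-\lambda^2)(\omega_2^2+c_2p^2-\lambda^2)=\varrho\,p^2\lambda^2 .
\]
It follows that
\[
\frac{\beta_{10}}{\omega_1}=\frac{\varrho}{2(\omega_1^2-\omega_2^2)}+O(1),\qquad
\frac{\beta_{20}}{\omega_2}=-\frac{\varrho}{2(\omega_1^2-\omega_2^2)}+O(1),
\]
and hence
\[
D=\frac{2\varrho\,\omega_1\omega_2(\omega_1^2+\omega_2^2)}{\omega_1^2-\omega_2^2}+O(1).
\]
This is unbounded in the limit, so $D\not\equiv0$.
\end{proof}

In particular, let such a rattleback be spun slowly in either direction, with most of its energy in the spin. Then $P(0)$ is close to $|p(0)|$. Unless the initial state lies on one of the two exceptional surfaces, the body reverses infinitely often and returns infinitely often to nearly its initial spin, in both directions.

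\begin{remark}
On the tori of Theorem \ref{thmone}(ii), the unreduced motion is quasi-periodic as well. The rate of change of the heading is linear in the velocities, hence an odd function of $\vartheta$ with zero mean. By the Diophantine condition, the heading is a constant plus a smooth even function of $\vartheta$. The horizontal velocity of the center of mass is then odd too, and the same argument applies to it. So for most initial states of low energy, the rattleback neither drifts away nor accumulates rotation.
\end{remark}

\end{document}
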